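\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FN}{\mathcal{F}_N}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Kr}{K^{\mathrm r}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\GSp}{\mathrm{GSp}_{2g}}
\newcommand{\Sp}{\mathrm{Sp}_{2g}}
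\newcommand{\ms}{\ \mathrm{mod}^{\times}\,}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\ol}{\overline}

\title[Explicit reciprocity over $\QQ$]{An explicit reciprocity law over $\QQ$ for Siegel modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Streng's explicit form of Shimura's reciprocity law computes the conjugates over the reflex field of the value of a Siegel modular function at a primitive CM point. We extend it to all conjugates over $\QQ$ and all CM points. The result is a closed formula in terms of ideals and elements of a CM field, and it does not require constructing the class fields in which the values lie. It also gives the action of Frobenius elements that do not fix the reflex field.
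\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a Siegel modular function with cyclotomic Fourier coefficients and let $\tau$ be a CM point. The number $f(\tau)$ is algebraic, and Shimura's reciprocity law \cite{shimura78} describes its conjugates over the reflex field $\Kr$. For primitive $\tau$, Streng \cite[Theorem 2.4]{streng} turned that ad\`elic law into a formula
\begin{equation}\label{eq:law}
\sigma(f(\tau))=f^U(\tau'),
\end{equation}
where the point $\tau'$ and the matrix $U$ are computed from an ideal of $\Kr$ with Artin symbol $\sigma$. Yang \cite{yang} gave a second proof, and Enge and Streng \cite{es} applied the formula to class invariants.

In dimension one, this law and complex conjugation account for every automorphism of $\CC$. In higher dimension they do not, as $\Kr$ can have degree $2^g$ in dimension~$g$. The computations of Galois orbits in \cite{et,dis}, for example, use the action over the reflex field.

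Some further automorphisms were treated by Shimura \cite{shimura77}. The conjugate of a CM abelian variety by an arbitrary $\sigma$ is given by a theorem conjectured by Langlands \cite{langlands} and Tate \cite{tate81} and proved by Deligne \cite{deligne82}. See \cite{milne} for an exposition, \cite{ms} for its interpretation as a non-abelian reciprocity law, and \cite{nekovar,leonhardt} for generalizations. That theorem involves the \emph{Taniyama element} of $\sigma$. Its definition starts from the action of $\sigma$ on maximal abelian extensions of CM fields, which is what we want to compute, or else from a cocycle for a global fundamental class. Computing such classes is a problem in its own right \cite{bfh}.

Our main result (Theorem \ref{thm:main}) is a version of \eqref{eq:law} for every $\sigma$ and every CM point, stated in terms of ideals. We use the theorem of Tate and Deligne as an input. What we add is a closed formula for the Taniyama element, together with a description of the ideals to which it applies.

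\subsection{Summary of results}

Let $K$ be the CM algebra of $\tau$, let $\Kt$ be the field generated by its complex images, and let $L\supset\Kt$ be a CM field that is Galois over $\QQ$. For $s\in\Gal(L/\QQ)$ we define a \emph{reciprocity datum}. It consists of two ideals and at most two field elements, subject to norm relations, congruences, sign conditions and a condition on an Artin symbol in $L$. It can be found by searching for prime ideals and solving at most one quadratic norm equation (Algorithm \ref{alg}).

A variant of the reflex type norm attaches $\tau'$ and $U$ to each datum. Theorem \ref{thm:main} says that every $\sigma$ extending $s$ satisfies \eqref{eq:law} for some datum. Conversely, under a parity condition on $s$, every datum comes from some $\sigma$. One cyclotomic extension of $\Kt$ is enough to arrange this condition, so we obtain exactly the conjugates of $f(\tau)$ over $\QQ$, with no hypothesis on $\tau$ (Corollary \ref{cor:all}). Theorem \ref{thm:frob} singles out data that give Frobenius elements.

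One would like to drop the parity condition and always take $L=\Kt$. Theorem \ref{thm:scalar} shows that $\tau'$ is then still correct and that $U$ is correct up to one explicit scalar. In particular, $L=\Kt$ suffices at level one. We also show that the scalar can really occur, so the converse is false without the parity condition.

\subsection{Overview of content}

The results are in Section \ref{sec:statement}. Section \ref{sec:adelic} recalls the theorem of Tate and Deligne and applies it to modular functions. The proofs are in Section \ref{sec:proof}. Section \ref{sec:examples} contains a worked example and the counterexample, and depends only on Section \ref{sec:statement}, apart from one consistency check.

\section{Definitions and statement of the main results}\label{sec:statement}

Automorphisms act on the left. Complex conjugation is denoted by $c$ or by a bar, and $E_0=E\cap\RR$ for a number field $E\subset\CC$. Ideals are fractional ideals of the maximal order. For an element or id\`ele $x$ of $E$, the notation $x\equiv1\ms M$ means $x\in1+M(\OO_E\otimes\ZZ_p)$ for all primes $p\mid M$. The Artin map $\Art_E$ sends prime elements to arithmetic Frobenius elements.

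\subsection{Modular functions}

We use the conventions of \cite[Section 2]{streng}. Let $\HH_g$ be the Siegel upper half space and let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, in blocks of size~$g$. The group $\GSp$ is defined by $U^{\mathrm t}\Omega U=\nu(U)\Omega$ with $\nu(U)$ a unit.

Let $\FN$ be the field of quotients of Siegel modular forms of level $N$ and equal weight with Fourier coefficients in $\QQ(\zeta_N)$. It carries a right action of $\GSp(\ZZ/N\ZZ)$. In this action $\gamma\in\Sp(\ZZ)$ acts by $f^\gamma(\tau)=f(\gamma\tau)$, and $\left(\begin{smallmatrix}1&0\\0&e\end{smallmatrix}\right)$ acts on Fourier coefficients by $\zeta_N\mapsto\zeta_N^e$.

\subsection{CM points}

Let $K$ be a product of CM fields, of total degree $2g$, and let $\Sigma$ be the set of its $2g$ ring homomorphisms to $\CC$. A \emph{CM type} is a set $\Phi$ with $\Sigma=\Phi\sqcup c\Phi$. Take $\xi\in K$ with $\phi(\xi)\in i\RR_{>0}$ for all $\phi\in\Phi$. Let $\fb\subset K$ be a lattice with a basis $B=(b_1,\dots,b_{2g})^{\mathrm t}$ on which the form $E_\xi(x,y)=\mathrm{Tr}(\ol xy\xi)$ has matrix $\Omega$. Such a basis is called \emph{symplectic}. The point
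\[
\tau=\tau(\Phi,B)=(\Phi(b_{g+1})|\cdots|\Phi(b_{2g}))^{-1}(\Phi(b_1)|\cdots|\Phi(b_g))\in\HH_g
\]
corresponds to the principally polarized abelian variety $A_\tau=(\CC^g/\Phi(\fb),E_\xi)$. Every CM point arises in this way, since a polarized abelian variety is isogenous to an orthogonal product of simple ones.

Fix $\tau$ and $N$. Let $F\geq1$ be an integer with $F\OO_K\fb\subset\fb$, and let $\Kt$ be the compositum of the fields $\phi(K)$ for $\phi\in\Sigma$. For an ideal $\ft$ of $K$ coprime to $NF$, we let $\ft^{-1}\fb$ be the lattice that agrees with $\fb$ at the primes dividing $F$ and with the usual product at all other primes.

\begin{definition}\label{def:describes}
Let $\Phi'$ be a CM type, $\ft$ an ideal as above and $\rho\in K^\times$. The triple $(\Phi',\ft,\rho)$ is \emph{admissible} if
\begin{enumerate}
\item $\phi(\rho\xi)\in i\RR_{>0}$ for all $\phi\in\Phi'$,
\item $\ft^{-1}\fb$ has a symplectic basis $C$ for $E_{\rho\xi}$, and
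\item the rational matrix $X$ with $C=XB$ is invertible modulo $N$, and its inverse $U$ lies in $\GSp(\ZZ/N\ZZ)$.
\end{enumerate}
In that case put $\tau'=\tau(\Phi',C)$. The triple \emph{describes} $\sigma\in\Aut(\CC)$ if for every $f\in\FN$ that is holomorphic at $\tau$, the function $f^U$ is holomorphic at $\tau'$ and
\[
\sigma(f(\tau))=f^U(\tau').
\]
\end{definition}

Replacing $C$ by $\gamma C$ with $\gamma\in\Sp(\ZZ)$ replaces $(\tau',U)$ by $(\gamma\tau',U\gamma^{-1})$, so the choice of $C$ does not matter.

\subsection{Reciprocity data}

Let $L\supset\Kt$ be a CM field that is Galois over $\QQ$. Let $s\in\Gal(L/\QQ)$ have order $n$ and fixed field $k$. Choose a positive integer $M$ that is divisible by $4$, by $NF$, by all primes that ramify in $L$, and by the finite part of the conductor of $L/k$.

\begin{definition}\label{def:datum}
In both cases below, all ideals are coprime to $M$, and $\fa$ is an ideal of $k$ whose Artin symbol in $L/k$ is $s$.

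(I) If $c\in\langle s\rangle$, then a \emph{datum for $s$} is a triple $(\fa,\fx,\eta)$. Here $\fx$ is an ideal of $L$, the element $\eta\in L_0$ satisfies $\eta\equiv1\ms 2M$, and
\[
\fx\ol\fx=\eta\fa\OO_L .
\]
The element $\eta$ must be negative under the inclusion $L_0\subset\RR$ and positive under all other embeddings. We put $\fd=s^{-1}(\fx)/\fx$ and $\delta=s^{-1}(\eta)/\eta$.

(II) If $c\notin\langle s\rangle$, then a \emph{datum for $s$} is a quadruple $(\fa,\fd,\delta,\beta)$. Here $\fd$ is an ideal of $L$, the elements $\delta\in L_0$ and $\beta\in k$ satisfy $\delta\equiv\beta\equiv1\ms 2M$, and
\[
\fd\ol\fd=\delta\OO_L,\qquad \fa\,\Nm_{L/k}(\fd)=\beta\ol\fa,\qquad \Nm_{L/k}(\delta)=\beta\ol\beta .
\]
If $s\neq1$, then $\delta$ must be negative under exactly two embeddings of $L_0$, namely the inclusion and $s$. If $s=1$, then $\delta$ must be totally positive.
\end{definition}

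The field $k$ is totally real in case (I). In case (II) it is a CM field, and we identify $\Gal(L/k)$ with $\Gal(L_0/k_0)$.

\subsection{The type norm of a datum}\label{ssec:norm}

For $\phi\in\Sigma$, let $L_\phi=k_0\,\phi(K)$. Define, on elements, ideals and id\`eles,
\[
\Nm_\phi=\phi^{-1}\circ\Nm_{L/\phi(K)},\qquad \Nm'_\phi=\phi^{-1}\circ\Nm_{L_\phi/\phi(K)} .
\]
These maps take values in the factor of $K$ on which $\phi$ is non-zero. We view them as maps to $K$ by putting $1$ in the other factors.

Let $R$ be a set of representatives for the orbits of $\langle s,c\rangle$ on $\Sigma$. For $\phi\in R$, let $m=m_\phi\geq1$ be minimal with $s^m\phi\in\{\phi,c\phi\}$. Then
\[
\Psi=\{s^i\phi:\phi\in R,\ 0\leq i<m_\phi\}
\]
is a CM type. Given a datum $D$ and $\phi\in R$, we define $\ft_\phi$ and $\rho_\phi$ as follows.

(a) If $s^m\phi=\phi$, which happens only in case (II), then
\[
\ft_\phi=\Nm'_\phi(\fa\OO_{L_\phi}),\qquad\rho_\phi=1 .
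\]

(b) In case (I) we have $s^m\phi=c\phi$, and $n/(2m)$ is an odd integer. Put
\[
\ft_\phi=\Nm_\phi(\fx)\,\Nm'_\phi(\fa\OO_{L_\phi})^{(2m-n)/(4m)},\qquad\rho_\phi=\Nm_\phi(\eta).
\]

(c) If $s^m\phi=c\phi$ in case (II), then let $L'=k\,\phi(K)$, which is the fixed field of $s^{2m}$. Write $Q(y)=\Nm_{L/L'}(s(y)s^2(y)\cdots s^m(y))$ and $\lambda=Q(\delta)$. We will see that there is an ideal $\fa_\phi$ of $L_\phi$ with
\[
\fa_\phi\OO_{L'}=\frac{\lambda+\ol\beta}{2\lambda}\;\fa\,Q(\fd).
\]
Put
\[
\ft_\phi=\Nm'_\phi(\fa_\phi),\qquad\rho_\phi=\Nm'_\phi\Big(\frac{\lambda+s^m(\lambda)+\beta+\ol\beta}{4}\Big).
\]

The \emph{triple of $D$} is $(s\Phi,\ft,\rho)$, where
\begin{equation}\label{eq:triple}
\ft=\prod_{\phi\in R}\ft_\phi\prod_{\psi\in\Psi\setminus\Phi}\Nm_\psi(\fd),\qquad
\rho=\Nm(\fa)\prod_{\phi\in R}\rho_\phi\prod_{\psi\in\Psi\setminus\Phi}\Nm_\psi(\delta),
\end{equation}
and $\Nm(\fa)\in\QQ_{>0}$ is the absolute norm. We say that $D$ \emph{describes} $\sigma$ if its triple does.

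\subsection{The main theorem}

The parity condition of the introduction is
\begin{equation}\tag{$\star$}
c\in\langle s\rangle,\quad\text{or $n$ is odd,}\quad\text{or $[L:k\Kt]$ is even.}
\end{equation}
Note that $[L:k\Kt]$ is $n$ divided by the order of $s$ on $\Kt$.

\begin{theorem}[Reciprocity law over $\QQ$]\label{thm:main}
Let $\tau$ be any CM point and let $N,L,s,M$ be as above. The triple of every datum for $s$ is admissible, with $\nu(U)=\Nm(\fa)\bmod N$. Moreover:
\begin{enumerate}
\item Every $\sigma\in\Aut(\CC)$ with $\sigma|_L=s$ is described by a datum for $s$.
\item If $(\star)$ holds, then every datum for $s$ describes some $\sigma\in\Aut(\CC)$ with $\sigma|_L=s$.
\end{enumerate}
\end{theorem}

\begin{example}
Suppose that $s$ fixes $\Kr$, that is, $s\Phi=\Phi$. Choose $R\subset\Phi$. Then $\Psi=\Phi$ and only case (a) occurs. The ideal $\ft$ is the reflex type norm of $\Nm_{k/\Kr}(\fa)$, and $\rho=\Nm(\fa)$. This is the formula of \cite[Theorem 2.4]{streng}.
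\end{example}

\begin{example}
Let $K$ be a cyclic or non-Galois quartic CM field, let $L=\Kt$, and let $s$ have order $4$. Then $s^2=c$, so $(\star)$ holds, and $s$ permutes the four CM types transitively. Write $\Phi=\{\phi,s\phi\}$ and take $R=\{\phi\}$. Formula \eqref{eq:triple} becomes
\[
\ft=\Nm_\phi(\fx),\qquad\rho=\Nm(\fa)\Nm_\phi(\eta).
\]
\end{example}

In general we arrange $(\star)$ as follows. Let $2^e$ be the largest power of $2$ dividing the exponent of $\Gal(\Kt/\QQ)$. Choose a prime $q\equiv1\bmod 2^{e+2}$ that is unramified in $\Kt$ and does not divide $NF$. The subfield $Z\subset\QQ(\zeta_q)$ of degree $2^{e+1}$ is real. Take $L=\Kt Z$, and let $S$ be the set of $s\in\Gal(L/\QQ)$ that restrict to one fixed generator of $\Gal(Z/\QQ)$. Every $s\in S$ satisfies $(\star)$. For an ideal or id\`ele $y$ of $\Kt$, write
\[
T(y)=\prod_{\phi\in\Phi}\phi^{-1}\Nm_{\Kt/\phi(K)}(y).
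\]

\begin{corollary}\label{cor:all}
For each $s\in S$ choose one datum, with triple $(s\Phi,\ft_s,\rho_s)$. Let $\fy$ run over representatives for the ray class group of $\Kt$ modulo $NF$. If $f\in\FN$ is holomorphic at $\tau$, then the conjugates of $f(\tau)$ over $\QQ$ are exactly the numbers $f^U(\tau')$ attached to the admissible triples
\[
(s\Phi,\ \ft_s\,T(\fy),\ \rho_s\,\Nm(\fy)).
\]
\end{corollary}

\subsection{Frobenius elements}

\begin{theorem}\label{thm:frob}
Let $\mathfrak P$ be a prime of $L$ over $p\nmid M$ with Frobenius element $s\in\Gal(L/\QQ)$, and let $\fp=\mathfrak P\cap k$. Assume $(\star)$, and use $M'=M\gcd(n,M^n)$ in place of $M$ in Definition \ref{def:datum}. Then data for $s$ with $\fa=\fp$ exist, and each of them describes a Frobenius element over $\QQ$ of some prime of $\ol\QQ$ above $\mathfrak P$.
\end{theorem}

This applies to every odd prime $p\nmid NF$ that is unramified in $\Kt$, however it splits in $\Kr$. Indeed, $(\star)$ holds for $L=\Kt(\zeta_{2^r})$ when $r$ is large.

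\subsection{The law without the parity condition}

\begin{theorem}\label{thm:scalar}
Suppose that $(\star)$ fails. Let $D=(\fa,\fd,\delta,\beta)$ be a datum for $s$, and let $\fq\nmid M$ be a prime of $k_0$ with Artin symbol $s^{n/2}$ in $L_0/k_0$.
\begin{enumerate}
\item The quadruple $\fq D=(\fq\fa,\fd,\delta,\beta)$ is a datum for $s$. If $D$ gives $(\tau',U)$, then $\fq D$ gives $(\tau',\Nm(\fq)U)$.
\item At least one of $D$ and $\fq D$ describes an automorphism extending $s$.
\item There is an example with $g=2$ and $N=32$ in which one of the two describes no automorphism.
\end{enumerate}
\end{theorem}

Thus $(\star)$ is unnecessary for functions that are fixed by scalar matrices. In particular, the Galois orbit over $\QQ$ of $A_\tau$ can be computed with $L=\Kt$.

\subsection{Computing a datum}

\begin{algorithm}\label{alg}\hfill\\
\textbf{Input:} $L$, $s$, $M$.\\
\textbf{Output:} a datum for $s$.\\
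\textbf{Case (I).} Choose $\fa$ coprime to $M$ with Artin symbol $s$. Search for $\eta\equiv1\ms2M$ with the required signs such that $\eta\fa\OO_{L_0}$ is prime. Factor this prime as $\fx\ol\fx$ in $L$.\\
\textbf{Case (II).}
\begin{enumerate}
\item Search for $\delta\equiv1\ms4M$ with the required signs such that $\delta\OO_{L_0}$ is prime. Factor this prime as $\fd\ol\fd$ in $L$.
\item Solve $\beta_0\ol{\beta_0}=\Nm_{L/k}(\delta)$ in $k$. Choose $\gamma\in k^\times$ with $\beta:=\beta_0\gamma/\ol\gamma\equiv1\ms2M$.
\item Let $\fa_0$ be the numerator of $\beta\,\Nm_{L/k}(\fd)^{-1}$. Multiply it by an ideal of $k_0$ coprime to $M$ to get an ideal $\fa$ with Artin symbol $s$.
\end{enumerate}
\end{algorithm}

We prove in Section \ref{ssec:alg} that every step succeeds.

\section{The ad\`elic version}\label{sec:adelic}

Let $\chi:\Aut(\CC)\to\widehat\ZZ^\times$ be the cyclotomic character. Suppose that $\sigma$ acts on $E^{\ab}$ as $\Art_E(a)$, where the id\`ele $a$ is positive at the real places and has ideal $\fa$. Then $\sigma$ acts on $\QQ^{\ab}$ as $\Art_\QQ(\Nm_{E/\QQ}(a))$, so we have the identity of finite id\`eles
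\begin{equation}\label{eq:chi}
\chi(\sigma)\,\Nm_{E/\QQ}(a)=\Nm(\fa).
\end{equation}

Suppose for a moment that $K$ is a field, and embed it in $\CC$. Choose extensions $w_\phi\in\Aut(\CC)$ of the $\phi\in\Sigma$ with $w_{c\phi}=cw_\phi$. Tate's \emph{half transfer}
\[
F_\Phi(\sigma)=\prod_{\phi\in\Phi}w_{\sigma\phi}^{-1}\,\sigma\,w_\phi\ \in\Gal(K^{\ab}/K)
\]
does not depend on the choices \cite[Lemmas 2.1 and 2.2]{milne}. For a product of fields we define $F_\Phi$ and $\Art_K$ factor by factor. We call a finite id\`ele $t$ of $K$ a \emph{Taniyama id\`ele} for $\sigma$ with \emph{multiplier} $\rho$ if
\[
\Art_K(t)=F_\Phi(\sigma)\qquad\text{and}\qquad\rho:=\chi(\sigma)\,t\,\ol t\in K^\times .
\]

\begin{theorem}[Tate, Deligne]\label{thm:td}
Let $t$ be a Taniyama id\`ele for $\sigma\in\Aut(\CC)$ with multiplier $\rho$. There is an isomorphism of polarized abelian varieties
\[
\sigma A_\tau\cong\big(\CC^g/(\sigma\Phi)(t^{-1}\fb),\ E_{\rho\xi}\big)
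\]
under which the map induced by $\sigma$ on torsion points is $t^{-1}:K/\fb\to K/t^{-1}\fb$.
\end{theorem}

\begin{proof}
For a field and its maximal order, this is \cite[Theorem 1.1 and Proposition 2.3]{milne}. The Artin map there is the inverse of ours, so the id\`ele called $f$ there is $t^{-1}$. The equivalent form \cite[Theorem 1.3]{milne} involves only rational homology and rational Tate modules. It is therefore preserved by products and $K$-linear isogenies, which gives the general case.
\end{proof}

The passage to modular functions rests on the known rational structure of the Siegel modular variety; compare \cite{yang}. To fix the normalizations we include a proof, using the density argument for the uniqueness of canonical models \cite{deligne71}.

\begin{proposition}\label{prop:functions}
Let $t\equiv1\ms NF$ be a Taniyama id\`ele for $\sigma$, with ideal $\ft$ and multiplier $\rho$. Then $(\sigma\Phi,\ft,\rho)$ is admissible and describes $\sigma$, and $\nu(U)=\chi(\sigma)\bmod N$.
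\end{proposition}

\begin{proof}
We have $t^{-1}\fb=\ft^{-1}\fb$. Theorem \ref{thm:td} gives conditions (1) and (2) of Definition \ref{def:describes}. Define $u\in\mathrm{GL}_{2g}(\widehat\ZZ)$ by $t^{-1}B=uC$. Evaluating $E_{\rho\xi}$ on this basis gives $u\Omega u^{\mathrm t}=\chi(\sigma)\Omega$. At primes dividing $N$, the id\`ele $t$ acts trivially on $\fb/N\fb$, so $uX\equiv1\bmod N$. This proves (3), with $U=u\bmod N$ and the stated value of $\nu(U)$.

It remains to prove that $f^u$ is holomorphic at $\tau'$ and that $\sigma(f(\tau))=f^u(\tau')$. We will not use the congruence on $t$ for this, so we may replace $N$ by a multiple and assume $N\geq3$.

Let $Y/\QQ$ be the fine moduli scheme of principally polarized abelian varieties $A$ with a symplectic similitude $(\ZZ/N\ZZ)^{2g}\to A[N]$. For $z\in\HH_g$ and $V\in\GSp(\ZZ/N\ZZ)$, let $[z,V]\in Y(\CC)$ be $A_z$ with the level structure that sends a row vector $x$ to $\frac1N(z\,|\,1)(xV)^{\mathrm t}$. Every point has this form, and the identifications are $[\gamma z,V]=[z,V\gamma]$ for $\gamma\in\Sp(\ZZ)$. Hence $\tilde f([z,V])=f^V(z)$ defines a rational function on $Y_\CC$. It is regular at $[z,V]$ exactly when $f^V$ is holomorphic at $z$. Theorem \ref{thm:td} says
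\begin{equation}\label{eq:points}
\sigma[\tau,V]=[\tau',Vu],
\end{equation}
so it suffices to show that $\tilde f$ is defined over $\QQ$.

Take any primitive CM point $z_0$, with reflex field $E$, and any $\sigma_1\in\Aut(\CC/E)$. The points $P=[z,V]$ with $z\in\Sp(\QQ)z_0$ are Zariski dense, and each such $z$ is a primitive CM point with reflex field $E$. The reflex type norm of an id\`ele with Artin image $\sigma_1$ is a Taniyama id\`ele for $\sigma_1$ by \cite[Proposition 2.7]{milne}. Comparing \eqref{eq:points} at $z$ with \cite[Theorem 2.4]{streng} for $f^V$ gives $\sigma_1(\tilde f(P))=\tilde f(\sigma_1P)$ wherever both sides are defined. So the field of definition of $\tilde f$ is contained in every such $E$.

For any prime $\ell$ we can choose $E$ unramified at $\ell$. Indeed, take a totally real field $J$ of degree $g$ unramified at $\ell$, and a prime $p\neq\ell$ that splits completely in $J$. Choose a totally negative $\alpha\in J$ that is a square at the primes over $\ell$ and has odd valuation at exactly one prime over $p$. Then $\alpha$ is not a square times an element of a proper subfield of $J$. So $J(\sqrt\alpha)$ has no proper CM subfield, and its CM types are primitive. Their reflex fields are unramified at $\ell$. Thus the field of definition of $\tilde f$ is unramified at all primes, hence is $\QQ$.
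\end{proof}

Let $H$ be the ray class field of $\Kt$ modulo $NF$. It is Galois over $\QQ$.

\begin{lemma}\label{lem:ray}
Let $t$ be a Taniyama id\`ele for $\sigma$ with multiplier $\rho$. Suppose that $\sigma'$ acts on $\Kt^{\ab}$ as $\Art(y)$, for a finite id\`ele $y$ with ideal $\fy$. Then $t\,T(y)$ is a Taniyama id\`ele for $\sigma\sigma'$ with multiplier $\rho\,\Nm(\fy)$. Moreover, $f(\tau)\in H$ for all $f\in\FN$ holomorphic at $\tau$.
\end{lemma}

\begin{proof}
As $\sigma'$ fixes every $\phi$, we have $F_\Phi(\sigma\sigma')=F_\Phi(\sigma)\prod_{\phi\in\Phi}w_\phi^{-1}\sigma'w_\phi=\Art_K(t\,T(y))$. The multiplier follows from $T(y)\ol{T(y)}=\Nm_{\Kt/\QQ}(y)$ and \eqref{eq:chi}. If $\sigma'$ fixes $H$, then we can take $y\equiv1\ms NF$ with $\fy=(1)$. With $\sigma=1$ and $t=1$, Proposition \ref{prop:functions} shows that $(\Phi,\OO_K,1)$ describes $\sigma'$. So $\sigma'$ fixes $f(\tau)$.
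\end{proof}

\section{Proof of the explicit reciprocity law}\label{sec:proof}

The half transfer of $\sigma$ can be written in terms of $\sigma$ and $c$ alone. The ideals in a datum record the action of $\sigma$ on $k^{\ab}$ and the action of $\sigma^{-1}c\sigma c$ on $L^{\ab}$. We first lift a datum to id\`eles, then decide when these id\`eles come from an automorphism, and finally compute the half transfer.

\subsection{Lifting a datum to id\`eles}

Let $\varepsilon$ be the id\`ele of $L$ that is $-1$ at the place given by $L\subset\CC$ and $1$ elsewhere. Then $s^{-1}(\varepsilon)$ is $-1$ at the place given by the embedding~$s$.

A \emph{lift} of a datum is a pair of id\`eles $(a,x)$ in case (I), or $(a,d)$ in case (II), with the following properties. Both id\`eles are $1\ms M$, they have ideals $\fa$ and $\fx$ (respectively $\fd$), and
\begin{align}
x\ol x&=\eta\,a\,\varepsilon&&\text{in case (I)},\label{eq:liftI}\\
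d\ol d&=\delta\,\varepsilon\,s^{-1}(\varepsilon),\qquad a\,\Nm_{L/k}(d)=\beta\ol a&&\text{in case (II)}.\label{eq:liftII}
\end{align}
In case (I) we put $d=s^{-1}(x)/x$, and we note that \eqref{eq:liftI} forces $a$ to be positive at the real places. By the choice of $M$, the id\`ele $a$ and the ideal $\fa$ have the same Artin symbol in $L/k$.

\begin{lemma}\label{lem:lift}
Every datum has a lift. This remains true without the condition on the Artin symbol of $\fa$.
\end{lemma}

\begin{proof}
Since $4\mid M$, an element that is $1\ms2M$ has, locally at each $p\mid M$, a unique square root that is $1$ modulo $M$. We use that root at $p\mid M$, and the positive root of a positive number at infinity.

At the places dividing $M\infty$, take $a=1$ and $x=\sqrt{\eta\varepsilon}$ in case (I). In case (II), take $d=\sqrt{\delta\varepsilon s^{-1}(\varepsilon)}$ and $a=\sqrt\beta$, with either root of $\beta$ at infinity. Then $\Nm_{L/k}(d)$ and $a\ol a$ both equal $\sqrt{\beta\ol\beta}$, so \eqref{eq:liftII} holds at these places.

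A prime $p\nmid M$ is unramified in $L$. Start with any local generators of the ideals. Every unit of $\OO_{L_0}\otimes\ZZ_p$ is the norm of a unit of $\OO_L\otimes\ZZ_p$, so we can adjust $x$ or $d$ to satisfy the first equation. In case (II), the unit $u=\beta\ol a/(a\Nm_{L/k}(d))$ then has $u\ol u=\beta\ol\beta/\Nm_{L/k}(\delta)=1$. As $k/k_0$ is unramified over $p$, we have $u=y/\ol y$ for a unit $y$. Replace $a$ by $ay$.
\end{proof}

\subsection{Realizing a lift in the Weil group}

Let $C_E$ be the id\`ele class group of $E$, and write $[y]$ for the class of $y$. Recall that if $E'/E$ is cyclic with generator $\gamma$, then $C_E$ is the subgroup of $C_{E'}$ fixed by $\gamma$, and every class of norm $1$ has the form $\gamma(y)/y$. We refer to the last fact as Hilbert 90.

The Weil group $W$ of $\QQ$ surjects onto $\Gal(\ol\QQ/\QQ)$. Let $W_E$ be the preimage of $\Gal(\ol\QQ/E)$. By \cite[\S1]{tate79}, with our normalization of the Artin map, there are surjective homomorphisms $r_E:W_E\to C_E$ with the following properties.
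\begin{enumerate}
\item[(W1)] An element $w\in W_E$ acts on $E^{\ab}$ as $\Art_E(r_E(w))$.
\item[(W2)] We have $r_{wE}(wvw^{-1})=w(r_E(v))$ for $w\in W$ and $v\in W_E$.
\item[(W3)] For $E\subset E'$, we have $r_E=\Nm_{E'/E}\circ r_{E'}$ on $W_{E'}$.
\item[(W4)] The transfer corresponds to $C_E\subset C_{E'}$. In particular, if $E'/E$ is cyclic of degree $m$ and $w\in W_E$ generates its Galois group, then $r_{E'}(w^m)=r_E(w)$.
\item[(W5)] The maps $r_E$ are compatible with the local Weil groups. In particular, there is $j\in W$ over $c$ with $r_L(j^2)=[\varepsilon]$. Also, if $\pi$ is a prime element at a prime $\fp$ of $E$, then $[\pi]=r_E(w)$ for some $w$ over a Frobenius element at $\fp$.
\end{enumerate}

For $w\in W_k$ put $\Delta(w)=w^{-1}jwj^{-1}$, which lies in $W_L$. Let $L_1=k\Kt$.

\begin{definition}
An element $w\in W_k$ \emph{realizes} a lift if $r_k(w)=[a]$ and
\[
r_L(j^{-1}w^{n/2})=[x]\ \text{ in case (I)},\qquad r_{L_1}(\Delta(w))=\Nm_{L/L_1}[d]\ \text{ in case (II)}.
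\]
\end{definition}

By (W1), such a $w$ acts on $L$ as $s$.

\begin{lemma}\label{lem:relations}
Every $w\in W$ that acts on $L$ as $s$ realizes a lift of a datum. For $a$ we may take any representative of $r_k(w)$ that is $1\ms2M$ and positive at the real places.
\end{lemma}

\begin{proof}
Such representatives exist by weak approximation. In case (I), let $v=j^{-1}w^{n/2}$ and choose a representative $x\equiv1\ms2M$ of $r_L(v)$. From $w^n=(jvj^{-1})j^2v$ and (W4) we get
\begin{equation}\label{eq:relI}
r_k(w)=r_L(v)\,\ol{r_L(v)}\,[\varepsilon].
\end{equation}
So \eqref{eq:liftI} defines a principal id\`ele $\eta$. It is fixed by $c$, and it satisfies the required congruence and sign conditions.

In case (II), write $\Delta=\Delta(w)$. We have $jwj^{-1}=w\Delta$, and conjugating by $j$ again gives $(w^{-1}j^2w)j^{-2}=\Delta\cdot j\Delta j^{-1}$. Applying $r_L$ to the second identity and $r_k$ to the first gives
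\begin{equation}\label{eq:relII}
r_L(\Delta)\,\ol{r_L(\Delta)}=[\varepsilon\,s^{-1}(\varepsilon)],\qquad r_k(w)\,\Nm_{L/k}(r_L(\Delta))=\ol{r_k(w)} .
\end{equation}
Choose a representative $d\equiv1\ms2M$ of $r_L(\Delta)$. Then \eqref{eq:liftII} defines $\delta\in L_0$ and $\beta\in k$ with the required congruences and signs. Finally $\Nm_{L/k}(\delta)=\beta\ol\beta$, because $\varepsilon\,s^{-1}(\varepsilon)$ has norm $1$.
\end{proof}

\begin{lemma}\label{lem:defect}
In case (II), let $(a,d)$ be id\`eles satisfying \eqref{eq:liftII}. There are $w\in W$ acting on $L$ as $s$ and $b\in C_{k_0}$ such that
\[
r_L(\Delta(w))=[d],\qquad[a]=r_k(w)\,b .
\]
If $b$ has Artin symbol $s^i$ in $L_0/k_0$, then $a$ has Artin symbol $s^{1+2i}$ in $L/k$.
\end{lemma}

\begin{proof}
For a CM field $E\supset k$ inside $L$ and $v\in W_E$, we have $\Delta(wv)=v^{-1}\Delta(w)\,jvj^{-1}$, hence
\begin{equation}\label{eq:change}
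r_E(\Delta(wv))=r_E(\Delta(w))\,\ol{r_E(v)}/r_E(v).
\end{equation}
Start with any $w$ over $s$. By \eqref{eq:liftII} and \eqref{eq:relII}, the class $[d]/r_L(\Delta(w))$ has norm $1$ in $C_{L_0}$. By Hilbert 90 and \eqref{eq:change} with $E=L$, we can change $w$ so that $r_L(\Delta(w))=[d]$. The second equations of \eqref{eq:liftII} and \eqref{eq:relII} now show that $b=[a]/r_k(w)$ is fixed by $c$, so $b\in C_{k_0}$. The Artin symbol of $b$ in $L/k$ is that of $\Nm_{k/k_0}(b)=b^2$ in $L_0/k_0$.
\end{proof}

\begin{proposition}\label{prop:realize}
If $(\star)$ holds, then every lift of a datum is realized. If $(\star)$ fails and $D,\fq$ are as in Theorem \ref{thm:scalar}, then $\fq D$ is a datum, and a lift of $D$ or of $\fq D$ is realized.
\end{proposition}

\begin{proof}
In case (I), take any $w\in W_k$ with $r_k(w)=[a]$. By \eqref{eq:liftI}, \eqref{eq:relI} and Hilbert 90, we have $[x]=r_L(j^{-1}w^{n/2})\,y/\ol y$ for some $y\in C_L$. Choose $v\in W_L$ with $r_L(v)=y$. Then $v^{-1}wv$ realizes the lift.

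In case (II), take $w$, $b$ and $i$ as in Lemma \ref{lem:defect}. Since $a$ has Artin symbol $s$, we have $s^{2i}=1$. Suppose that $s^i$ is trivial on $(L_1)_0$. This is automatic under $(\star)$: if $n$ is odd, then $s^i=1$, and a subgroup of even order of $\langle s\rangle$ contains its element of order $2$. By Artin reciprocity, there is $y\in C_{(L_1)_0}$ with
\[
b=\Nm_{(L_1)_0/k_0}(y)=\Nm_{L_1/k}(y).
\]
Choose $v\in W_{L_1}$ with $r_{L_1}(v)=y$. Then $r_k(wv)=[a]$. As $\ol y=y$, equation \eqref{eq:change} with $E=L_1$ gives $r_{L_1}(\Delta(wv))=\Nm_{L/L_1}[d]$. So $wv$ realizes the lift.

Now suppose that $(\star)$ fails. The ideal $\fq\OO_k$ is fixed by $c$ and has Artin symbol $s^n=1$ in $L/k$, so $\fq D$ is a datum. If $\pi$ is a prime element at $\fq$, then $(a\pi,d)$ is a lift of $\fq D$. Passing to this lift replaces $b$ by $b[\pi]$, hence $s^i$ by $s^{i+n/2}$. One of these two symbols is trivial, and the previous paragraph applies to the corresponding lift.
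\end{proof}

\subsection{Computing the Taniyama element}

Fix a lift of a datum. In this subsection, identities between id\`eles concern only their finite parts. In particular, $d\ol d=\delta$.

In case (c) of Section \ref{ssec:norm}, the extension $L'/L_\phi$ is quadratic, with non-trivial automorphism $h=cs^m$. Put $z=a\,Q(d)$. We have $Q(y)\,s^m(Q(y))=\Nm_{L/k}(y)$, so $\lambda\,s^m(\lambda)=\beta\ol\beta$ and
\[
h(z)=\frac{\ol a\,s^m(\lambda)}{s^m(Q(d))}=\frac{\ol a\,s^m(\lambda)\,Q(d)}{\Nm_{L/k}(d)}=\frac{s^m(\lambda)}{\beta}\,z=\frac{\ol\beta}{\lambda}\,z .
\]
The element $\vartheta=(\lambda+\ol\beta)/(2\lambda)$ is $1\ms M$, and in particular non-zero. Hence
\[
a_\phi:=\vartheta z=\tfrac12(z+h(z))
\]
is a finite id\`ele of $L_\phi$ that is $1\ms M$. Its ideal is the ideal $\fa_\phi$ announced in Section \ref{ssec:norm}.

In cases (a), (b) and (c) respectively, put
\[
t_\phi=\Nm'_\phi(a),\qquad t_\phi=\Nm_\phi(x)\,\Nm'_\phi(a)^{(2m-n)/(4m)},\qquad t_\phi=\Nm'_\phi(a_\phi).
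\]
Let $t=\prod_{\phi\in R}t_\phi\prod_{\psi\in\Psi\setminus\Phi}\Nm_\psi(d)$. This id\`ele is $1\ms M$ and has ideal $\ft$.

\begin{lemma}\label{lem:norm}
For every finite id\`ele $y$ of $k_0$ we have $\prod_{\phi\in R}\Nm'_\phi(y)=\Nm_{k_0/\QQ}(y)$. Moreover, $t\,\ol t=\rho\,\Nm_{k/\QQ}(a)/\Nm(\fa)$.
\end{lemma}

\begin{proof}
The field $k_0$ is the fixed field of $\langle s,c\rangle$, so $k_0\otimes K=\prod_{\phi\in R}L_\phi$. Both sides of the first identity are the norm of $y\otimes1$ from $k_0\otimes K$ to $K$.

For the second, take $y=\Nm_{k/k_0}(a)$. It suffices to show $t_\phi\ol{t_\phi}=\rho_\phi\Nm'_\phi(y)$. In case (a) this is clear. In case (b) we have $y=a$, $x\ol x=\eta a$ and $[L:L_\phi]=n/(2m)$, so
\[
t_\phi\ol{t_\phi}=\Nm_\phi(\eta)\,\Nm'_\phi(a)^{n/(2m)+(2m-n)/(2m)}=\rho_\phi\Nm'_\phi(a).
\]
In case (c) we have $a_\phi\ol{a_\phi}=\vartheta\ol\vartheta\lambda\,a\ol a$ and $4\vartheta\ol\vartheta\lambda=\lambda+s^m(\lambda)+\beta+\ol\beta$.
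\end{proof}

\begin{proposition}\label{prop:taniyama}
Suppose that $w$ realizes the lift, and let $\sigma\in\Aut(\CC)$ act on $\ol\QQ$ as $w$ does. Then $t$ is a Taniyama id\`ele for $\sigma$, and its multiplier is the element $\rho$ of \eqref{eq:triple}.
\end{proposition}

\begin{proof}
Lemma \ref{lem:norm} and \eqref{eq:chi} give $\chi(\sigma)t\ol t=\rho$. To prove $\Art_K(t)=F_\Phi(\sigma)$ we may assume that $K$ is a subfield of $\CC$. For $\gamma\in\Aut(\CC/\phi(K))$, let $\{\gamma\}_\phi$ be the restriction of $w_\phi^{-1}\gamma w_\phi$ to $K^{\ab}$. If $E\supset\phi(K)$ and $\gamma$ acts on $E^{\ab}$ as $\Art_E(y)$, then
\begin{equation}\label{eq:functor}
\{\gamma\}_\phi=\Art_K\big(\phi^{-1}\Nm_{E/\phi(K)}(y)\big).
\end{equation}

As in the usual evaluation of a transfer, we choose the representatives along the cycles of $\sigma$. That is, we take $w_{s^i\phi}=\sigma^iw_\phi$ for $\phi\in R$ and $0\leq i<m_\phi$. Let $G(\psi)=w_{s\psi}^{-1}\sigma w_\psi$. Then $G(s^i\phi)=1$ for $0\leq i<m-1$, and $G(s^{m-1}\phi)=\{\sigma_\phi\}_\phi$, where $\sigma_\phi=\sigma^m$ in case (a) and $\sigma_\phi=c\sigma^m$ otherwise. Also
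\[
G(c\psi)=w_{s\psi}^{-1}\,c\sigma c\,w_\psi=G(\psi)\,\{\sigma^{-1}c\sigma c\}_\psi .
\]
Therefore
\[
F_\Phi(\sigma)=\prod_{\phi\in R}\{\sigma_\phi\}_\phi\prod_{\psi\in\Psi\setminus\Phi}\{\sigma^{-1}c\sigma c\}_\psi .
\]

We have $\{\sigma^{-1}c\sigma c\}_\psi=\Art_K(\Nm_\psi(d))$. In case (II) this is \eqref{eq:functor} with $E=L_1$. In case (I), the automorphism $\gamma=c\sigma^{n/2}$ acts on $L^{\ab}$ as $\Art_L(x)$. So $\sigma^{-1}c\sigma c=\sigma^{-1}\gamma\sigma\gamma^{-1}$ acts as $\Art_L(d)$, and we use $E=L$.

It remains to show $\{\sigma_\phi\}_\phi=\Art_K(t_\phi)$.

In case (a), the extension $L_\phi/k$ is cyclic of degree $m$. By (W4), the power $\sigma^m$ acts on $L_\phi^{\ab}$ as $\Art(a)$, and \eqref{eq:functor} applies.

In case (b), the extension $L_\phi/k$ is cyclic of degree $2m$, so $\sigma^{2m}$ acts on $L_\phi^{\ab}$ as $\Art(a)$. Now use $c\sigma^m=\gamma\cdot(\sigma^{2m})^{(2m-n)/(4m)}$.

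In case (c), let $v=jw^m\in W_{L_\phi}$. From $jwj^{-1}=w\Delta(w)$ we get
\[
v^2=(w\Delta(w))^mj^2w^m=\Big(\prod_{i=1}^m w^i\Delta(w)w^{-i}\Big)\,(w^mj^2w^{-m})\,w^{2m}.
\]
Apply $r_{L'}$, noting that $L'\subset L_1$. By (W2)--(W5), the three factors give $[Q(d)]$, the class of an archimedean id\`ele, and $[a]$. By (W4), the left side gives $r_{L_\phi}(v)$. So the finite part of a representative of $r_{L_\phi}(v)$ differs from $z$, and hence from $a_\phi$, by an element of $L'^\times$. That element is fixed by $h$, so it lies in $L_\phi$. Since $L_\phi$ is totally complex, it follows that $c\sigma^m$ acts on $L_\phi^{\ab}$ as $\Art(a_\phi)$. We conclude with \eqref{eq:functor}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main} and of Theorem \ref{thm:scalar}(1),(2)]
Suppose that a lift of a datum is realized by $w$. By Propositions \ref{prop:taniyama} and \ref{prop:functions}, its triple is admissible and describes every $\sigma$ that acts on $\ol\QQ$ as $w$ does. By \eqref{eq:chi} we have $\nu(U)=\Nm(\fa)\bmod N$. So Theorem \ref{thm:main}(1) follows from Lemma \ref{lem:relations}. Theorem \ref{thm:main}(2) and Theorem \ref{thm:scalar}(2) follow from Lemma \ref{lem:lift} and Proposition \ref{prop:realize}.

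If $(\star)$ fails, then by Lemma \ref{lem:norm} the triple of $\fq D$ is $(s\Phi,\Nm(\fq)\ft,\Nm(\fq)^2\rho)$. Replacing $C$ by $\Nm(\fq)^{-1}C$ shows that this triple is admissible if and only if that of $D$ is. It also shows that $\tau'$ is unchanged and that $U$ is multiplied by $\Nm(\fq)$. One of the two data has a realized lift, so admissibility and the formula for $\nu(U)$ hold for both.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
For $s\in S$, Propositions \ref{prop:realize} and \ref{prop:taniyama} give an automorphism $\sigma_s$ over $s$ and a Taniyama id\`ele for it that is $1\ms M$, with ideal $\ft_s$ and multiplier $\rho_s$. By Lemma \ref{lem:ray} and Proposition \ref{prop:functions}, the listed triples describe automorphisms that act on $H$ as $\sigma_s\circ\Art(\fy)$. The prime $q$ is totally ramified in $Z$ and unramified in $\Kt$, so $S$ maps onto $\Gal(\Kt/\QQ)$. These automorphisms therefore exhaust $\Gal(H/\QQ)$, and $f(\tau)\in H$.
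\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frob}]
Let $\pi$ be a prime element at $\fp$. By (W5), choose $w_0\in W_k$ over a Frobenius element at $\fp$ with $r_k(w_0)=[\pi]$. The prime $\fp$ has degree one and is inert in $L$, so this is a Frobenius element over $\QQ$ of a prime above $\mathfrak P$. Lemma \ref{lem:relations} with $a=\pi$ gives a datum with $\fa=\fp$.

Conversely, take any such datum, a lift for the modulus $M'$, and an element $w$ realizing it. Then $a=\pi u$, where $u\equiv1\ms M'$ has trivial ideal and is positive at the real places. At each prime dividing $M$, the id\`ele $u$ has an $n$th root that is $1$ modulo $M$. The other primes are unramified in $L$. Hence $u=\Nm_{L/k}(y)$ for an id\`ele $y\equiv1\ms M$ with trivial ideal.

The class $r_L(w_0^{-1}w)$ also has norm $[u]$. By Hilbert 90 it equals $[y]\,s^{-1}(z)/z$, where $z=r_L(v)$ for some $v\in W_L$. Put $w_1=vw_0v^{-1}$. Then $r_L(w_1^{-1}w)=[y]$, so $w$ and $w_1$ agree on $H$. Thus the datum also describes the image of $w_1$, which is a Frobenius element of a prime above $\mathfrak P$.
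\end{proof}

\subsection{Proof of Algorithm \ref{alg}}\label{ssec:alg}

The searches for $\eta$ and $\delta$ succeed because every ray class of $L_0$ contains infinitely many primes. These elements are local squares at the primes dividing $M$. So the Artin symbol of $(\eta)$ or $(\delta)$ in $L/L_0$ is $c$ raised to the number of negative embeddings. In case (I), the symbol of $\fa\OO_{L_0}$ is the transfer $s^{n/2}=c$ of $s$. In both cases the prime that we find therefore splits in $L$.

In step (2), the element $\kappa=\Nm_{L/k}(\delta)\in k_0$ is totally positive and a square at the primes dividing $M$. At all other primes $k/k_0$ is unramified, and $(\kappa)$ is the norm of the ideal $\Nm_{L/k}(\fd)$. So $\beta_0$ exists by Hasse's norm theorem. At the primes dividing $M$ we have a square root $\sqrt\kappa\equiv1\bmod2M$. The element $\sqrt\kappa/\beta_0$ has norm $1$, hence is locally of the form $\gamma/\ol\gamma$. Weak approximation gives a global $\gamma$.

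In step (3), the product of $\beta\,\Nm_{L/k}(\fd)^{-1}$ and its conjugate is trivial, so this ideal equals $\fa_0/\ol{\fa_0}$. Thus $(\fa_0,\fd,\delta,\beta)$ satisfies all conditions except possibly the one on the Artin symbol. By Lemmas \ref{lem:lift} and \ref{lem:defect}, that symbol is $s^{1+2i}$ for some $i$. Multiplying by an ideal of $k_0$ with Artin symbol $s^{-i}$ in $L_0/k_0$ corrects it. \qed

\section{Examples}\label{sec:examples}

In this section $K=\QQ(i)\times\QQ(\sqrt{-2})$, the type $\Phi$ consists of the two projections, $\fb=\OO_K$, and $\tau=\mathrm{diag}(i,\sqrt{-2})$. So $\Kt=\Kr=\QQ(\zeta_8)$.

\subsection{A datum for an automorphism that moves the reflex field}

Take $N=M=16$ and $L=\QQ(\zeta)$ with $\zeta=e^{2\pi i/16}$. Let $s(\zeta)=\zeta^5$. Then $n=4$ and $k=\QQ(i)$, and $(\star)$ holds. Put $\omega=\zeta^5$ and $\varpi=\omega+\ol\omega$. The element $1+4\varpi\in L_0$ has norm $449$, and
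\begin{align*}
\fa&=(1-2i),&\fd&=(7-4\omega)^{-1}(449,\ \omega-77),\\
\delta&=\frac{1+4\varpi}{65-28\varpi},&\beta&=\frac{33+34i}{(1+2i)(2401-256i)}
\end{align*}
is a datum for $s$. Take $R=\Phi$. The first factor of $K$ is in case (a). The second is in case (c), with $\lambda=-(31+16\sqrt2)/(2657-784\sqrt2)$. Formula \eqref{eq:triple} gives
\[
\ft=\Big(1-2i,\ \frac{357-89\sqrt{-2}}{2145-784\sqrt{-2}}\Big)\OO_K,\qquad\rho=\Big(5,\ -\frac{143291}{5830337}\Big).
\]

There is an independent check on this. The field $\QQ(i,\sqrt[4]2)$ is abelian of conductor dividing $8$ over both factors of $K$. By Proposition \ref{prop:taniyama}, the Artin symbols of the two components of $\ft$ must act on it as $\sigma$ and $c\sigma$. The symbol of $(1-2i)$ multiplies $\sqrt[4]2$ by $-i$. The generator of the second component is congruent to $5(1+3\sqrt{-2})$ modulo $8$. The symbols of the primes $(5)$ and $(1+3\sqrt{-2})$ multiply $\sqrt[4]2$ by $-1$ and $-i$ respectively. Their product sends $\sqrt[4]2$ to $i\sqrt[4]2$, as required.

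\subsection{The parity condition cannot be dropped}

\begin{proof}[Proof of Theorem \ref{thm:scalar}(3)]
Take $N=M=32$, $L=\QQ(\zeta_8)$, $s(\zeta_8)=\zeta_8^5$ and $\fq=(5)$, where $\zeta_8=e^{2\pi i/8}$. For $c_1,c_2\in\QQ^2$, let
\[
\theta[c_1,c_2](z)=\sum_{v\in\ZZ^2}\exp\big(\pi i(v+c_1)^{\mathrm t}z(v+c_1)+2\pi i(v+c_1)^{\mathrm t}c_2\big),
\]
and consider
\[
f=\zeta_8\,\frac{\theta[(0,0),(0,\frac12)]^2}{\theta[(0,\frac14),(0,\frac12)]\;\theta[(0,\frac14),(\frac12,0)]}.
\]
By \cite[Proposition 5.1]{streng}, quotients of theta constants with characteristics in $\frac14\ZZ^2$ lie in $\mathcal F_{32}$, and the scalar matrix $5$ acts on them through
\[
\theta[c_1,c_2]\longmapsto\theta[5c_1,5c_2]=\exp(8\pi i\,c_1^{\mathrm t}c_2)\,\theta[c_1,c_2].
\]
This matrix fixes $\zeta_8$, so it sends $f$ to $-f$.

At a diagonal point, each theta constant is a product of two theta constants of genus one. With Jacobi's triple product we find
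\[
f(\tau)=\frac{\theta[0,0](i)}{\theta[0,\frac12](i)}\;\mathfrak f_1(\sqrt{-2})^3,\qquad
\mathfrak f_1(z)=e^{-\pi iz/24}\prod_{l\geq1}(1-e^{(2l-1)\pi iz}).
\]
The first factor and $\mathfrak f_1(\sqrt{-2})$ both have the classical value $2^{1/4}$ \cite{weber}, so $f(\tau)=2$.

Let $D$ be any datum for $s$; one exists by Theorem \ref{thm:main}(1). By Theorem \ref{thm:scalar}(1), the data $D$ and $\fq D$ give the values $f^U(\tau')$ and $-f^U(\tau')$. A datum that describes an automorphism must give the value $2$. So $D$ and $\fq D$ cannot both describe one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfh} W. Bley, C. Fieker and T. Hofmann. Computation of global fundamental classes. arXiv:2612.05109, 2026.

\bibitem{deligne71} P. Deligne. Travaux de Shimura. S\'eminaire Bourbaki, exp.~389. Lecture Notes in Math. 244, Springer, 1971.

\bibitem{deligne82} P. Deligne. Motifs et groupes de Taniyama. In \emph{Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math. 900, Springer, 1982.

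\bibitem{dis} B. Dina, S. Ionica and J. Sijsling. Isogenous hyperelliptic and non-hyperelliptic Jacobians with maximal complex multiplication. arXiv:2104.04919.

\bibitem{es} A. Enge and M. Streng. Schertz style class invariants for genus two. arXiv:1610.04505.

\bibitem{et} A. Enge and E. Thom\'e. Computing class polynomials for abelian surfaces. \emph{Exp. Math.} 23:129--145, 2014.

\bibitem{langlands} R. P. Langlands. Automorphic representations, Shimura varieties, and motives. Ein M\"archen. \emph{Proc. Sympos. Pure Math.} 33, part 2, 205--246, 1979.

\bibitem{leonhardt} M. Leonhardt. Plectic Galois action on CM points and connected components of Hilbert modular varieties. arXiv:2001.11097.

\bibitem{milne} J. S. Milne. Abelian varieties with complex multiplication (for pedestrians). arXiv:math/9806172.

\bibitem{ms} J. S. Milne and K.-y. Shih. Automorphism groups of Shimura varieties and reciprocity laws. \emph{Amer. J. Math.} 103, 1981.

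\bibitem{nekovar} J. Nekov\'a\v r. Hidden symmetries in the theory of complex multiplication. In \emph{Algebra, arithmetic, and geometry: in honor of Yu. I. Manin}, Vol.~II, Birkh\"auser, 2009.

\bibitem{shimura77} G. Shimura. On abelian varieties with complex multiplication. \emph{Proc. London Math. Soc. (3)} 34:65--86, 1977.

\bibitem{shimura78} G. Shimura. On certain reciprocity-laws for theta functions and modular forms. \emph{Acta Math.} 141:35--71, 1978.

\bibitem{streng} M. Streng. An explicit version of Shimura's reciprocity law for Siegel modular functions. arXiv:1201.0020.

\bibitem{tate79} J. Tate. Number theoretic background. \emph{Proc. Sympos. Pure Math.} 33, part 2, 3--26, 1979.

\bibitem{tate81} J. Tate. On conjugation of abelian varieties of CM type. Manuscript, 1981. In \emph{Collected works of John Tate}, Amer. Math. Soc., 2016.

\bibitem{weber} H. Weber. \emph{Lehrbuch der Algebra}, volume 3. Vieweg, 1908.

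\bibitem{yang} T. Yang. Rational structure of $X(N)$ over $\QQ$ and explicit Galois action on CM points. \emph{Chin. Ann. Math. Ser. B} 37:821--832, 2016.

\end{thebibliography}

\end{document}
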